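\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\ad}{\mathsf{AD}}
\newcommand{\dc}{\mathsf{DC}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\PI}{\boldsymbol{\Pi}}
\newcommand{\SIGMA}{\boldsymbol{\Sigma}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\begin{document}

\title[Long projective determinacy without fine structure]{Woodin cardinals from long projective determinacy, without fine structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

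\begin{abstract}
Aguilera and M\"uller proved that if all games of length $\omega^2$ with
$\PI^1_{n+1}$ payoff are determined, then every real lies in a proper class
model of $\zfc$ with $\omega+n$ Woodin cardinals. We give a short proof of
their theorem that uses no premice. It rests on a jump operation on sets of
ordinals, each application of which costs one real quantifier and yields one
Woodin cardinal.
\end{abstract}

\maketitle

\section{Introduction}

A game of length $\omega^2$ consists of $\omega$ many blocks. In each block,
two players build a real by alternately choosing natural numbers:
\[
\begin{array}{c|ccc|ccc|c}
\mathrm{I}  & k_0 &     & \cdots & k_\omega &              & \cdots & \cdots\\ \hline
\mathrm{II} &     & k_1 & \cdots &          & k_{\omega+1} & \cdots & \cdots
\end{array}
\]
Player I wins if the run belongs to a payoff set fixed in advance. Neeman
\cite{Ne} derived the determinacy of these games for $\PI^1_{n+1}$ payoff from
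sharps for suitably iterable models with $\omega+n$ Woodin cardinals. Our
subject is the following converse, the main theorem of \cite{AM}.

\begin{theorem}[Aguilera--M\"uller]\label{thm:main}
Let $n<\omega$, and assume that every game of length $\omega^2$ with
$\PI^1_{n+1}$ payoff is determined. Then every real belongs to a proper class
model of $\zfc$ with $\omega+n$ Woodin cardinals.
\end{theorem}

The proof in \cite{AM} has two parts, both fine structural. The first uses
model games and comparison to show that the mouse $M_n(\sigma)$ satisfies
$\ad$ for club many countable sets of reals $\sigma$. The second turns this
mouse into one with $\omega+n$ Woodin cardinals. It uses scales, mouse
capturing, Prikry forcing with suitable premice, a derived model computation
and a $\mathcal P$-construction.

We keep the division into two parts, but replace $M_n(\sigma)$ by a model
$L(S_n,\sigma)$. Here $S_n$ is the $n$th iterate, starting from $\emptyset$,
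of an operation $S\mapsto S'$ on sets of ordinals which we call the
\emph{jump}. A statement about $S'$ amounts to a statement about $S$ preceded
by ``for a cone of Turing degrees''. This fact is used in both directions.
\begin{enumerate}
\item A cone quantifier costs one level of the projective hierarchy. So a
counterexample to $\ad$ in $L(S_n,\sigma)$ leads to one that is
$\SIGMA^1_{n+2}$ in $\sigma$. One simple game rules this out. Prikry forcing
over $L(S_n,\sigma)$ then gives a model that contains $S_n$ and has $\omega$
Woodin cardinals.
\item A model containing $S'$ can compute the small sets in
$\HOD^{L[S,x]}_S$ for a cone of $x$. So it can be exchanged for a model that
contains $S$ and has one more Woodin cardinal. We make this exchange $n$ times.
\end{enumerate}
Apart from textbook material, we quote only one result: Woodin's theorem that,
under $\ad$, the model $\HOD_S^{L[S,x]}$ has a Woodin cardinal for a cone of
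$x$. In particular, we do not need the existence of the mice $M_n^\sharp(x)$,
which is proved from projective determinacy in \cite{MSW}.

\medskip
\paragraph{\textbf{Background}}
That analytic determinacy of length $\omega^2$ implies $\ad^{L(\R)}$ goes back
to Martin and Steel \cite{MS}. Their games are adapted to premice in
\cite{AM} and \cite{AM2}. For the corresponding results on longer games, see
\cite{Tr} and the account in \cite{GM}.

Most of our tools are old. Our game combines Solovay's game for the club
filter \cite{So} with the unfolding of an existential quantifier
\cite[Section 21]{Ke}. Having Player I spell out a code digit by digit is also
suggested in a remark in \cite[Section 3]{AM}. The passage to a least
counterexample comes from Kechris and Solovay \cite{KS}. The jump is the
ultraproduct of Vop\v{e}nka algebras that Woodin used to construct
$\infty$-Borel codes; see \cite{CK} and \cite{Ch}. Sections \ref{sec:codes}
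and \ref{sec:prikry} are an exposition of arguments of Woodin (see also
\cite[Section 6]{KW} and \cite{SW}), included to keep the paper
self-contained. Our contribution is the use of the iterated jump in place of
$M_n$, together with the quantifier count showing that nothing is lost.

\medskip
\paragraph{\textbf{Outline}}
Section \ref{sec:prelim} fixes notation and states Woodin's theorem. Section
\ref{sec:jump} introduces the jump. In Section \ref{sec:AD}, the only place
where long games appear, we prove that $L(S_n,\sigma)$ satisfies $\ad$. Section
\ref{sec:woodins} produces the Woodin cardinals.

\section{Preliminaries}\label{sec:prelim}

Our general references are \cite{Je} and \cite{Ka}. We write $\R$ for
$\omega^\omega$ and $\cB$ for the set of bounded subsets of $\omega_1$. Inner
models are transitive proper classes.

Let $S$ be a set of ordinals. Then $L(S,p)$ is the least inner model of $\zf$
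containing $S$ and $p$. We write $L[S,p]$ instead if $p$ is a real, a set of
ordinals or a sequence of such sets; this model satisfies $\zfc$. Subscripts
to $\OD$ and $\HOD$ denote single parameters. We let $\OD(S,p)$ be the class of
sets definable in $L(S,p)$ from $S$, $p$ and ordinals.

The letter $d$ ranges over Turing degrees, viewed as countable sets of reals.
Thus $L(S,d)=L[S,x]$ for every $x\in d$. A statement holds for \emph{almost
all} $d$, written $\forall^*d$, if it holds on a cone. By Martin's cone
theorem, the cone filter $\mu$ is a countably complete ultrafilter under
$\ad$, and it measures all projective sets of degrees under projective
determinacy. Under $\ad$ there is no injection of $\omega_1$ into $\R$.
Consequently, $V_\alpha^M$ is countable whenever $M$ is an inner model of
$\zfc$ and $\alpha<\omega_1$.

\begin{theorem}[Woodin; see {\cite[Section 5]{KW}}]\label{thm:woodin}
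Assume $\zf+\dc+\ad$, and let $S$ be a set of ordinals. For almost all $d$,
the ordinal $\omega_2^{L(S,d)}$ is a Woodin cardinal in $\HOD_S^{L(S,d)}$.
\end{theorem}

Given $s\in\cB^{<\omega}$, we can code $S$ and $s$ by one set of ordinals, so
the theorem also holds with $\HOD_{S,s}$ in place of $\HOD_S$. The Woodin
cardinal is countable, and it exceeds any given countable ordinal for almost
all $d$.

\begin{lemma}\label{lem:transfer}
Let $K$ and $M$ be inner models of $\zfc$, and let $\delta$ be Woodin in $K$.
If $V_\delta^K\subseteq M$ and $\Pow(\delta)\cap M\subseteq K$, then
$V_\delta^M=V_\delta^K$ and $\delta$ is Woodin in $M$.
\end{lemma}

\begin{proof}
For $\alpha<\delta$, both models contain a bijection between $V_\alpha^K$ and
an ordinal below $\delta$, so they have the same subsets of $V_\alpha^K$. By
induction, $V_\delta^M=V_\delta^K$. Every subset of $V_\delta^M$ in $M$ is now
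coded by a subset of $\delta$ in $M$, and so lies in $K$. Since being Woodin is
a $\Pi^1_1$ property of $V_\delta$, it passes from $K$ to $M$.
\end{proof}

\section{The Jump of a Set of Ordinals}\label{sec:jump}

In this section we assume $\zf+\dc+\ad$. Let $S$ be a set of ordinals, let $d$
be a degree, and put $U=L(S,d)$. Let $\mathbb V$ be the Vop\v{e}nka order of
$U$. It consists of the nonempty $\OD_S^U$ sets of reals under inclusion,
copied onto an ordinal along the canonical well-order of $\OD_S^U$. Let
$\gamma=\beth_\omega^U$, which is a countable ordinal.

Let $J(S,d)$ be a set of ordinals, uniformly definable in $U$ from $S$, that
codes $S$, $\gamma$, $\mathbb V$, and the map sending $(i,k)$ to the condition
$\{x:x(i)=k\}$. By Vop\v{e}nka's theorem \cite[Theorem 15.46]{Je}, the
conditions containing a given $x\in d$ form a filter $G_x\in U$ that is generic
over $\HOD_S^U$, and hence over $L[J(S,d)]$. We can read off $x$ from $G_x$, so
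\begin{equation}\label{eq:vopenka}
L(S,d)=L[J(S,d)][G_x].
\end{equation}

\begin{definition}
The \emph{jump} of $S$ is the set of ordinals
\[
S'=\{[f]_\mu : f(d)\in J(S,d)\text{ for almost all }d\},
\]
where $[f]_\mu$ is the ordinal represented by $f$ in the ultrapower of the
ordinals by $\mu$.
\end{definition}

For a real $z$, consider the ultraproduct of the models $L[J(S,d),z]$ by $\mu$.
It is well-founded by $\dc$. It satisfies {\L}o\'s's theorem because the
factors are uniformly well-ordered. Hence it is $L[S',z]$. By countable
completeness, every hereditarily countable set in $L[z]$ is represented by its
constant function.

\begin{lemma}\label{lem:jump}\leavevmode
\begin{enumerate}
\item\label{it:down} If $p$ and $b$ are hereditarily countable and
$b\in\OD(S',p)$, then $b\in\OD(S,(p,d))$ for almost all $d$.
\item\label{it:up} For each formula $\varphi$ there is a formula $\varphi'$
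such that, for all sets of ordinals $S$ and all $s\in\cB^{<\omega}$,
\[
\forall^*d\ \ L(S,d)\models\varphi(S,s)
\quad\Longleftrightarrow\quad L[S',s]\models\varphi'(S',s).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $b$ is defined in $L(S',p)$ from $S'$, $p$ and $[f]_\mu$. Apply
{\L}o\'s's theorem with a real $z$ coding $p$ and $b$. For almost all $d$, the
same formula defines $b$ in $L(J(S,d),p)$ from $J(S,d)$, $p$ and $f(d)$. This
suffices, because $J(S,d)$ is definable in $L(S,(p,d))$ from $S$ and $d$.

(2) Let $\varphi'(J,s)$ say that $\Col(\omega,\gamma)$ forces $\varphi(S,s)$,
where $S$ and $\gamma$ are decoded from $J$.

Take $d$ with $s\in L(S,d)$, and put $K=L[J(S,d),s]$. By \eqref{eq:vopenka} and
the intermediate model theorem, $L(S,d)$ is a generic extension of $K$ by a
forcing of size less than $\gamma$. Choose $g\subseteq\Col(\omega,\gamma)$
generic over $L(S,d)$. The collapse absorbs the smaller forcing, so $L(S,d)[g]$
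is a $\Col(\omega,\gamma)$-generic extension of $K$. Since $g$ is coded by a
real, this extension equals $L(S,d^*)$ for some $d^*\geq d$. By homogeneity of
the collapse,
\[
K\models\varphi'(J(S,d),s)\quad\Longleftrightarrow\quad
L(S,d^*)\models\varphi(S,s).
\]
The truth value of $\varphi(S,s)$ in $L(S,d)$ is constant on a cone. If $d$ is
in that cone, so is $d^*$. Thus $\varphi'(J(S,d),s)$ has that same truth value
in $L[J(S,d),s]$ for almost all $d$. Now apply {\L}o\'s's theorem.
\end{proof}

\section{Models of Determinacy from Long Games}\label{sec:AD}

In this section we work in $\zfc$ and assume the hypothesis of Theorem
\ref{thm:main}. It implies projective determinacy, since real quantifiers can
be played out in the blocks after the first. The letter $\sigma$ ranges over
nonempty countable sets of reals closed under joins and Turing reducibility.
These form a club in $\Pow_{\omega_1}(\R)$.

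\begin{theorem}\label{thm:AD}
The model $L(\R)$ satisfies $\dc+\ad$. Let $S_0=\emptyset$ and $S_{k+1}=S_k'$,
with the jumps computed in $L(\R)$. Then, for club many $\sigma$,
\[
\R\cap L(S_n,\sigma)=\sigma\qquad\text{and}\qquad L(S_n,\sigma)\models\dc+\ad.
\]
\end{theorem}

A relation $R(\sigma,y)$ is called $\SIGMA^1_k$ if it is $\SIGMA^1_k$ as a
relation between $y\in\R$ and an enumeration $e\in\R^\omega$ of $\sigma$. We
put $R_\sigma=\{y\in\sigma:R(\sigma,y)\}$.

\begin{lemma}\label{lem:game}
If $R$ is $\SIGMA^1_{n+2}$, then there is a determined set $A\subseteq\R$ such
that $R_\sigma=A\cap\sigma$ for club many $\sigma$.
\end{lemma}

\begin{proof}
Write $R(\ran e,y)$ as $\exists w\,P(e,y,w)$, where $P$ is $\PI^1_{n+1}$. For
$y\in\R$, let $\mathcal G_y$ be the following game, in which $e(i),z_i\in\R$
and $w(i)\in\omega$:
\[
\begin{array}{c|ccccc}
\mathrm{I}  & e(0),w(0) &     & e(1),w(1) &     & \cdots\\ \hline
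\mathrm{II} &           & z_0 &           & z_1 & \cdots
\end{array}
\]
Player I wins if $P(e,y,w)$ holds and every $z_i$ lies in $\ran e$. Let
$\mathcal G$ be the game in which the players first build $y$ by alternately
choosing natural numbers, and then play $\mathcal G_y$. A real move can be
simulated by a block in which the opponent's numbers are ignored. So
$\mathcal G$ and all the $\mathcal G_y$ are determined, by our hypothesis.

Let $A$ be the set of $y$ for which Player I has a winning strategy in
$\mathcal G_y$. A winning strategy for either player in $\mathcal G$, restricted
to the first block, wins the game with payoff $A$ for that player. Hence $A$ is
determined.

For each $y$, choose a winning strategy $\tau_y$ in $\mathcal G_y$ for the
player who has one. Club many $\sigma$ are closed under $\tau_y$ for all
$y\in\sigma$: whenever the reals played so far lie in $\sigma$, so does the
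real played by $\tau_y$. Fix such a $\sigma$ and $y\in\sigma$.

If $y\in A$, let Player II enumerate $\sigma$ against $\tau_y$. The resulting
run has $\ran e=\sigma$ and satisfies $P(e,y,w)$, so $R(\sigma,y)$ holds.

Conversely, suppose $R(\sigma,y)$ holds. Choose $e$ and $w$ in advance, with
$\ran e=\sigma$ and $P(e,y,w)$. If $y\notin A$, let Player I play $e$ and $w$
against $\tau_y$. All the replies lie in $\sigma=\ran e$, so Player I wins.
This contradicts the choice of $\tau_y$.
\end{proof}

\begin{definition}
A set $B\subseteq\sigma$ is \emph{good} if the following statements hold when
all real quantifiers are restricted to $\sigma$. Otherwise it is \emph{bad}.
\begin{enumerate}
\item[(a)] The game of length $\omega$ with payoff $B$ is determined.
\item[(b)] If $\forall u\,\exists v\ (u\oplus v\in B)$, then some real codes a
sequence $(u_i)_{i<\omega}$ with $u_i\oplus u_{i+1}\in B$ for all $i$.
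\end{enumerate}
\end{definition}

Goodness is expressed by one sentence of second order arithmetic about
$(\sigma,B)$. That sentence is true of $(\R,A)$ if $A$ is determined, and
$(\sigma,A\cap\sigma)\prec(\R,A)$ for club many $\sigma$. So Lemma
\ref{lem:game} gives:
\begin{equation}\label{eq:good}
\text{if $R$ is $\SIGMA^1_{n+2}$, then $R_\sigma$ is good for club many $\sigma$.}
\end{equation}

We next extend this to definitions with ordinal parameters. Below,
$\vec d=(d_1,\dots,d_n)$, and ``for almost all $\vec d$\,'' means
$\forall^*d_1\cdots\forall^*d_n$. On projective statements, this quantifier
commutes with negation and with countable conjunctions.

\begin{lemma}\label{lem:OD}
For club many $\sigma$, for every $r\in\sigma$ and for almost all $\vec d$,
every subset of $\sigma$ in $\OD(\emptyset,(\sigma,r,\vec d\,))$ is good.
\end{lemma}

\begin{proof}
By taking a diagonal intersection of clubs, we may treat one real $r$ at a
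time. Write $p=(\sigma,r,\vec d\,)$. If $\OD(\emptyset,p)$ contains a bad subset
of $\sigma$, then by reflection some bad set is definable from $p$ and ordinals
over $L_\alpha(p)$, for a limit ordinal $\alpha$. Order such definitions first
by $\alpha$, then by the formula, and then lexicographically by the ordinal
parameters. Let $B_p$ be the bad set with the least definition, if there is
one.

By condensation, the ordinal $\alpha$ in this definition is countable. Hence
the statements
\[
\text{``$B_p$ exists and $y\in B_p$''}\qquad\text{and}\qquad
\text{``$B_p$ exists and $y\notin B_p$''}
\]
are $\Sigma_1$ over the hereditarily countable sets, and so $\Sigma^1_2$ in the
codes. Let $\theta(p,y)$ be the first statement if $n$ is even, and the
negation of the second if $n$ is odd. Whenever $B_p$ exists, $\theta(p,y)$ is
equivalent to $y\in B_p$. Define
\[
R(\sigma,y)\quad\Longleftrightarrow\quad
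\forall^*d_1\cdots\forall^*d_n\ \theta((\sigma,r,\vec d\,),y).
\]
By the cone theorem, $\forall^*$ can be written either as
$\exists u\,\forall v\geq_T u$ or as $\forall u\,\exists v\geq_T u$. It
therefore turns $\PI^1_k$ into $\SIGMA^1_{k+1}$ and $\SIGMA^1_k$ into
$\PI^1_{k+1}$. As $\theta$ is $\Sigma^1_2$ for even $n$ and $\Pi^1_2$ for odd
$n$, the relation $R$ is $\SIGMA^1_{n+2}$.

By \eqref{eq:good}, $R_\sigma$ is good for club many $\sigma$. If the
conclusion fails for such a $\sigma$, then $B_p$ exists for almost all
$\vec d$. For each $y\in\sigma$, the statements $y\in B_p$ and $y\in R_\sigma$
are then equivalent for almost all $\vec d$. Since $\sigma$ is countable,
$B_p=R_\sigma$ for some $\vec d$. This is impossible, as $B_p$ is bad.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AD}]
Every element of a model $L(S,\sigma)$ belongs to $\OD(S,(\sigma,r))$ for some
$r\in\sigma$. Our hypothesis also holds with $0$ in place of $n$. So Lemma
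\ref{lem:OD} shows that, for club many $\sigma$, all subsets of $\sigma$ in
$L(\sigma)$ are good.

Suppose $A\in L_\alpha(\R)$ is undetermined, where $\alpha$ is a limit. Club
many $\sigma$ have the form $X\cap\R$ for a countable $X\prec L_\alpha(\R)$
with $A\in X$. Collapsing $X$ shows that $A\cap\sigma\in L(\sigma)$, and this
set is bad by elementarity. This contradiction proves $L(\R)\models\ad$. Choice
in $V$ gives $L(\R)\models\dc$, so the sets $S_k$ are defined.

Now let $\sigma$ be as in Lemma \ref{lem:OD}, and put $N=L(S_n,\sigma)$. Let
$B\in N$ be a subset of $\sigma$, say $B\in\OD(S_n,(\sigma,r))$ with
$r\in\sigma$. Applying Lemma \ref{lem:jump}\eqref{it:down} $n$ times, we get
$B\in\OD(\emptyset,(\sigma,r,\vec d\,))$ for almost all $\vec d$. Hence $B$ is
good.

Given a real $t\in N$, apply this to $B=\{y\in\sigma:y(2)=t(y(1))\}$. Any
strategy in $\sigma$ for Player II is beaten by a run in $\sigma$. So Player I
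has a strategy in $\sigma$ that wins all runs in $\sigma$, and such a strategy
computes $t$. Thus $\R\cap N=\sigma$. Clause (a) of goodness now says that
$N\models\ad$, and clause (b) gives $N\models\dc_\R$. This implies
$N\models\dc$, because $N$ is a definable image of $\mathrm{Ord}\times\sigma$.
\end{proof}

\section{$\omega+n$ Woodin Cardinals}\label{sec:woodins}

The following theorem supplies the first $\omega$ Woodin cardinals. We prove it
in Sections \ref{sec:codes} and \ref{sec:prikry}, working under its hypotheses.
The remaining $n$ Woodin cardinals are added in Section \ref{sec:top}.

\begin{theorem}[Woodin]\label{thm:omega}
Assume $\zf+\dc+\ad$ and $V=L(S,\R)$, where $S$ is a set of ordinals. Let $x$
be a real. Some forcing in $V_{\omega_1+\omega}$ adds an $\omega$-sequence
$\vec a$ of elements of $\cB$ such that $L[S,\vec a]$ contains $x$ and has
infinitely many Woodin cardinals below $\omega_1^V$.
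\end{theorem}

\subsection{Absolute definitions}\label{sec:codes}

\begin{lemma}\label{lem:T}
There is an $\OD_S$ set of ordinals $T$ such that
$\cB\cap\OD_{S,s}\subseteq L[T,s]$ for all $s\in\cB^{<\omega}$.
\end{lemma}

\begin{proof}
Call $A\subseteq\cB^k$ \emph{coded} if
$A=\{s\in\cB^k:L_\eta[C,s]\models\varphi(C,s)\}$ for some ordinal $\eta$,
formula $\varphi$ and $\OD_S$ set of ordinals $C$. By reflection, a definition
using $L[C,s]$ in place of $L_\eta[C,s]$ also yields a coded set.

The coded sets are closed under complements and under adding dummy coordinates.
They are closed under unions of $\OD_S$ families, since we can join the least
codes of the members into one $\OD_S$ set of ordinals. They are also closed
under projections. Indeed, let $C$ be a set of ordinals incorporating a code
for $A\subseteq\cB^{k+1}$. Then $s$ lies in the projection of $A$ if, and only
if, for almost all $d$,
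\[
L(C,d)\models\text{``there is $a\in\cB$ such that $s^\frown a$ satisfies the
code''}.
\]
By Lemma \ref{lem:jump}\eqref{it:up}, this is a statement about $C'$ and $s$ in
$L[C',s]$, and $C'$ is $\OD_S$.

We show that every $\OD_S$ set $X\subseteq\cB^k$ is coded. Let $\mathbb A$
consist of the nonempty coded sets of all arities, with $A\leq B$ if each
element of $A$ extends an element of $B$. We identify $\mathbb A$ with its
canonical copy in $\HOD_S$. For $g\colon\omega\to\cB$ generic over $V$ for
$\Col(\omega,\cB)$, let $G_g$ be the filter of all $A\in\mathbb A$ that contain
an initial segment of $g$.

This filter is generic over $\HOD_S$. To see this, let $D\in\HOD_S$ be dense
and let $l<\omega$. The set of $s\in\cB^l$ that extend to an element of some
$A\in D$ is coded, by the closure properties above. Its complement must be
empty, as it would otherwise be a condition with no extension in $D$. So every
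finite sequence extends to an element of some $A\in D$, and therefore $G_g$
meets $D$.

The conditions $\{s\in\cB^{i+1}:\xi\in s(i)\}$ give a name $\dot g\in\HOD_S$
which every $G_g$ interprets as $g$. Also $L(S,\ran g)=V$. Let $\psi$ define
$X$ from $S$ and ordinals. Consider the conditions of arity at least $k$ that
force over $\HOD_S$ that
\[
L(S,\ran\dot g)\models\psi(\dot g\rest k).
\]
Every finite sequence is an initial segment of a generic $g$. So $X$ is the
union of the projections of these conditions to $\cB^k$, and hence $X$ is
coded.

Let $T$ join the least codes of all $\OD_S$ subsets of the sets $\cB^k$. Every
$b\in\cB\cap\OD_{S,s}$ has the form $\{\xi<\alpha:s^\frown\xi\in X\}$ for such
a subset $X$ and some $\alpha<\omega_1$. Hence $b\in L[T,s]$.
\end{proof}

\subsection{Prikry forcing}\label{sec:prikry}

Fix $T$ as in Lemma \ref{lem:T}. A \emph{stem} is a nonempty finite sequence
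$s$ from $\cB$, and $\delta_s$ denotes the supremum of its last entry. Call $s$
\emph{adequate} if $\delta_s$ is Woodin in $L[T,s]$ and the last entry of $s$
codes $V_{\delta_s}^{L[T,s]}$.

Let $s$ be a stem. For almost all $d$, the ordinal $\delta=\omega_2^{L(T,d)}$
is Woodin in $K=\HOD^{L(T,d)}_{T,s}$. Let $a(s,d)$ be the least subset of
$\delta$ in the canonical well-order of $K$ that codes $V_\delta^K$. Its
supremum is $\delta$, and $s^\frown a(s,d)$ is adequate by Lemma
\ref{lem:transfer}. Let $\nu_s$ be the image of $\mu$ under $d\mapsto a(s,d)$.
This is a countably complete ultrafilter on $\cB$, and the map $s\mapsto\nu_s$
is $\OD_S$. For $\nu_s$-almost all $a$,
\begin{equation}\label{eq:adequate}
s^\frown a\text{ is adequate and }\delta_{s^\frown a}>\delta_s.
\end{equation}

The conditions of $\mathbb P$ are the pairs $(s,F)$, where $s$ is a stem and
$F$ assigns a set $F(u)\in\nu_u$ to each stem $u$. We put $(t,E)\leq(s,F)$ if
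\begin{enumerate}
\item $t\supseteq s$ and $t(i)\in F(t\rest i)$ whenever $|s|\leq i<|t|$, and
\item $E(u)\subseteq F(u)$ for all $u\supseteq t$.
\end{enumerate}
Conditions with the same stem are compatible. The stems in a generic filter
join to an infinite sequence $\vec a$.

\begin{lemma}\label{lem:prikry}
To each sentence $\varphi$ of the forcing language we can assign a set of stems
$Z_\varphi$ and a function $F_\varphi$, uniformly definable from $T$ and
$\varphi$, such that $(s,F_\varphi)$ forces $\varphi$ if $s\in Z_\varphi$, and
forces $\neg\varphi$ otherwise.
\end{lemma}

\begin{proof}
Let $Z^0$ be the set of stems of conditions forcing $\varphi$. Call a set $Z$
of stems \emph{closed} if $s\in Z$ whenever $s^\frown a\in Z$ for
$\nu_s$-almost all $a$. Let $Z_\varphi$ be the least closed set containing
$Z^0$. Consider those $s\in Z_\varphi$ for which
\begin{enumerate}
\item[(i)] $s^\frown a\in Z_\varphi$ for $\nu_s$-almost all $a$, and
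\item[(ii)] no condition with stem $s$ forces $\neg\varphi$.
\end{enumerate}
Since $(s^\frown a,F)\leq(s,F)$ for all $a\in F(s)$, these stems form a closed
set containing $Z^0$. So (i) and (ii) hold for all $s\in Z_\varphi$. By (i) and
the closure of $Z_\varphi$, the set
\[
F_\varphi(s)=\{a\in\cB : s^\frown a\in Z_\varphi\leftrightarrow s\in Z_\varphi\}
\]
belongs to $\nu_s$ for every stem $s$.

If $s\in Z_\varphi$, every extension of $(s,F_\varphi)$ has its stem in
$Z_\varphi$, so none forces $\neg\varphi$. If $s\notin Z_\varphi$, no extension
has its stem in $Z^0$, so none forces $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:omega}]
For a stem $s$ and $\xi<\delta_s$, let $\varphi(s,\xi)$ be the sentence:
\begin{quote}
some subset of $\delta_s$ lies in $L[S,\vec a]\setminus L[T,s]$, and $\xi$
belongs to the least such set in the canonical well-order of $L[S,\vec a]$.
\end{quote}
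Let $F(u)$ be the set of all $a$ that satisfy \eqref{eq:adequate} for $u$ and
belong to $F_{\varphi(s,\xi)}(u)$ for all stems $s\subseteq u$ and all
$\xi<\delta_s$. By countable completeness, $F(u)\in\nu_u$. Regard $x$ as a
subset of $\omega$, and let $G$ be generic below $(\langle x\rangle,F)$. Then
$x\in L[S,\vec a]$.

Let $s=\vec a\rest i$, where $i\geq2$. The condition $(s,F)$ belongs to $G$ and
extends each $(s,F_{\varphi(s,\xi)})$. If $L[S,\vec a]\setminus L[T,s]$
contained a subset of $\delta_s$, the least one would therefore be
\[
\{\xi<\delta_s : s\in Z_{\varphi(s,\xi)}\}.
\]
But this set is $\OD_{S,s}$ in the ground model, so it lies in $L[T,s]$ by
Lemma \ref{lem:T}. Hence $\Pow(\delta_s)\cap L[S,\vec a]\subseteq L[T,s]$.

Since $s$ is adequate, $\delta_s$ is Woodin in $L[T,s]$ and
$V_{\delta_s}^{L[T,s]}\subseteq L[S,\vec a]$. By Lemma \ref{lem:transfer},
$\delta_s$ is Woodin in $L[S,\vec a]$. Finally, the ordinals
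$\delta_{\vec a\rest i}$ are strictly increasing by \eqref{eq:adequate}.
\end{proof}

\subsection{Adding Woodin cardinals on top}\label{sec:top}

\begin{lemma}\label{lem:step}
Assume $\zf+\dc+\ad$. Let $S$ be a set of ordinals, let $M$ be an inner model
of $\zfc$ with $S'\in M$, and let $\alpha<\omega_1$. Then there is an inner
model $K$ of $\zfc$ such that
\begin{enumerate}
\item $S\in K$ and $V_\alpha^M\subseteq K$,
\item every Woodin cardinal of $M$ below $\alpha$ is Woodin in $K$, and
\item $K$ has a Woodin cardinal between $\alpha$ and $\omega_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in\cB\cap M$ code $V_\alpha^M$. For $d$ with $a\in L(S,d)$, put
$K_d=\HOD_{S,a}^{L(S,d)}$. Then $K_d$ satisfies (1), and by Theorem
\ref{thm:woodin} it satisfies (3) for almost all $d$. By Lemma
\ref{lem:transfer}, (2) will follow once we show that, for almost all $d$,
\[
\Pow(\alpha)\cap K_d\subseteq L[S',a]\subseteq M.
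\]

Let $b^d_\eta$ be the $\eta$th subset of $\alpha$ in the canonical well-order
of $K_d$. Suppose $\eta<\omega_1$ and $b^d_\eta$ exists for almost all $d$. By
countable completeness, it has a constant value $b_\eta$ for almost all $d$.
The statement ``$\xi\in b^d_\eta$'' is expressed in $L(S,d)$ by one formula
with parameters $S,a,\alpha,\eta,\xi$. So Lemma \ref{lem:jump}\eqref{it:up}
gives $b_\eta\in L[S',a]$.

The sets $b_\eta$ are distinct, and $\Pow(\alpha)\cap L[S',a]$ is countable.
Hence there is a least $\eta<\omega_1$ such that, for almost all $d$, the set
$b^d_\eta$ does not exist. By countable completeness,
$\Pow(\alpha)\cap K_d=\{b_\zeta:\zeta<\eta\}$ for almost all $d$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x$ be a real. By Theorem \ref{thm:AD}, there is a countable $\sigma$ with
$x\in\sigma$ such that $N=L(S_n,\sigma)$ has set of reals $\sigma$ and
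satisfies $\dc+\ad$. From now on we work in $L(\R)$, which also satisfies
$\dc+\ad$.

If $z$ is a real coding $\sigma$, then $N\subseteq L[S_n,z]$. So $\omega_1^N$
is countable, and so is $V_\alpha^N$ for every $\alpha<\omega_1$. There is
therefore an $N$-generic filter for the forcing given by Theorem
\ref{thm:omega} in $N$. It yields an inner model of $\zfc$ that contains $S_n$
and $x$ and has $\omega$ Woodin cardinals below $\omega_1^N$.

Suppose that $i<n$, and that we have an inner model of $\zfc$ that contains
$S_{n-i}$ and $x$ and has $\omega+i$ Woodin cardinals below some countable
$\alpha$. Since $S_{n-i}=S_{n-i-1}'$, Lemma \ref{lem:step} gives an inner model
of $\zfc$ that contains $S_{n-i-1}$ and $x$ and has $\omega+i+1$ Woodin
cardinals, all countable. After $n$ steps we reach a proper class model of
$\zfc$ that contains $x$ and has $\omega+n$ Woodin cardinals.
\end{proof}

\begin{remark}
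By Lemma \ref{lem:transfer}, the final model can be replaced by $L[a]$, where
$a\in\cB$ codes a rank initial segment containing $x$ and the $\omega+n$ Woodin
cardinals. As in \cite{AM}, the Woodin cardinals are then countable and the
model has a sharp. The construction in \cite{AM} has the additional feature
that its model is a premouse. This is not part of Theorem \ref{thm:main}, and
we make no such claim for our model.
\end{remark}

\end{document}
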